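\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\dz}{d_{\zeta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Degenerate CR singularities and extensions of CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extension of CR functions, CR singularity, Hartogs-Bochner,
$L^2$ extension}
\subjclass[2020]{32V40 (Primary), 32V25, 32B05 (Secondary)}

\begin{document}

\begin{abstract}
Let $M \subset \C^{n+1}$ be a real-analytic submanifold of real codimension
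two or three with an arbitrary CR singularity. We show that the germs of
real-analytic CR functions at the singular point are exactly the holomorphic
functions of $n$ of the coordinates and one further CR function. This gives
necessary and sufficient conditions for all such germs to extend
holomorphically. Both conclusions fail in codimension four. For a
holomorphically flat $M$ given by $w=\rho(z,\bar z)$, whose CR singular set
contains no complex variety of dimension $n-1$, extension holds if and only if
$\rho$ is not a power. We deduce a Hartogs-Bochner theorem in $\C^n\times\R$
that allows degenerate CR singularities, under a hypothesis that is also
necessary for convex domains.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M \subset \C^{n+1}$ be a real-analytic submanifold through the origin.
Call a real-analytic function on $M$ a \emph{CR function} if it is CR at the
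CR points of $M$, and write $\sA_M$ for the algebra of germs of CR functions
at $0$. For which $M$ is every element of $\sA_M$ the restriction of a
holomorphic function? When this is so, we say that $M$ has the
\emph{extension property} at $0$.

At a CR point the property holds by a classical theorem of Severi, so the
question concerns CR singularities. Their study goes back to
Bishop~\cite{Bishop}. They first occur in real codimension two, where $M$ has
the form
\begin{equation} \label{eq:graph}
w = \rho(z,\bar z), \qquad (z,w) \in \C^n \times \C, \qquad
\rho(0)=0, \quad d\rho(0)=0 .
\end{equation}
Such an $M$ is \emph{holomorphically flat} if the coordinates can be chosen to
make $\rho$ real-valued.

Harris~\cite{Harris} gave a criterion for an individual function to extend.
Lebl-Minor-Shroff-Son-Zhang~\cite{LMSSZ} showed that the extension property
fails when the CR singular $M$ is a diffeomorphic CR image of a generic
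submanifold. Lebl-Noell-Ravisankar~\cite{LNR17} proved that it holds if
$n \geq 2$, $M$ is holomorphically flat, and the matrix
$[\rho_{z_j \bar z_k}(0)]$ is nonsingular. In \cite{LNR21} they removed
flatness and required only that the linear parts of
$\rho_{\bar z_1},\ldots,\rho_{\bar z_n}$ span a space of dimension at least
two, which is the best possible condition on the quadratic part of $\rho$.

A more general sufficient condition can be read off from the theory of
singular foliations. Malgrange~\cite[Theorem 2.1.1]{Malgrange} proved the
following (see also Moussu-Tougeron~\cite{MT}): \emph{If a holomorphic map germ
$\pi=(\pi_1,\ldots,\pi_N)$ is a submersion outside a set of codimension two,
and $df \wedge d\pi_1 \wedge \cdots \wedge d\pi_N = 0$, then $f$ is a
holomorphic function of $\pi$.} After complexification, this gives the
extension property whenever the germs $\rho_{\bar z_j}$ have no common factor,
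and so it covers the condition of \cite{LNR21}.

When there is a common factor, either outcome is possible. The submanifold
$w=\snorm{z}^4$ carries the nonextendable CR function $\snorm{z}^2$, see
\cite{LNR17}. On the other hand, we will see that
\begin{equation} \label{eq:example}
w = \snorm{z}^4 \bigl( \sabs{z_1}^2 + 2 \sabs{z_2}^2 \bigr),
\qquad z \in \C^2 ,
\end{equation}
has the extension property, although the common factor is again
$\snorm{z}^2$. Our main result describes $\sA_M$ and characterizes the
extension property, with no hypothesis on the singularity.

\begin{thm} \label{thm:main}
Let $M \subset \C^{n+1}$ be a real-analytic submanifold of real codimension
two or three with a CR singularity at $0$. After a permutation of the
coordinates $(z,w) \in \C^n \times \C$, there exists $g \in \sA_M$ with
$g(0)=0$ such that every $f \in \sA_M$ can be written as
\begin{equation}
f = F(z,g)
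\end{equation}
for a unique holomorphic germ $F$ at $0 \in \C^{n+1}$. Furthermore, the
following are equivalent.
\begin{enumerate}[(a)]
\item $M$ has the extension property at $0$.
\item No $e \in \sA_M$ with $e(0)=0$ divides the pullback of
$dz_1 \wedge \cdots \wedge dz_n \wedge dw$ to $M$.
\item If a holomorphic germ $\Psi \colon (\C^{n+1},0) \to (\C^{n+1},0)$ maps
some germ of a real-analytic submanifold diffeomorphically onto $(M,0)$, then
$\Psi$ is invertible.
\end{enumerate}
The same holds in any codimension, provided that the complex span of $T_0M$
is a hyperplane.
\end{thm}

Divisibility is understood in the ring of real-analytic germs. For $M$ given
by \eqref{eq:graph}, condition (b) says that no common nonunit factor of the
$\rho_{\bar z_j}$ is itself a CR function. Condition (c) says that the
obstruction found in \cite{LMSSZ} is the only one, once the source manifold is
also allowed to be CR singular.

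In the flat setting of \cite{LNR17} the generator $g$ can usually be written
down.

\begin{thm} \label{thm:flat}
Let $M \subset \C^{n+1}$, $n \geq 2$, be given by \eqref{eq:graph} with
$\rho \not\equiv 0$ real-valued and real-analytic. Suppose the CR singular
set of $M$ contains no complex analytic germ of dimension $n-1$ through $0$.
Write $\rho = \pm r^k$ with $r$ a real-valued real-analytic germ and $k \geq 1$
maximal.

Then $\sA_M$ consists of the holomorphic functions of $z$ and $r$. In
particular, $M$ has the extension property at $0$ if and only if $k=1$.
\end{thm}

The theorem applies to every isolated flat CR singularity, for instance to
\eqref{eq:example}. Some hypothesis on the CR singular set is needed, as
$\bar z_1$ is a nonextendable CR function on $w=\sabs{z_1}^2$. For a compact
submanifold the hypothesis is automatic, and we obtain a global result. It was
proved in \cite{LNR17} for boundaries with only nondegenerate CR
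singularities. We use coordinates $(z,s) \in \C^n \times \R$.

\begin{thm} \label{thm:global}
Let $\Omega \subset \C^n \times \R$, $n \geq 2$, be a bounded domain with
connected real-analytic boundary. Assume:
\begin{enumerate}[$(*)$]
\item There is no $p \in \partial\Omega$ near which $s-s(p) = \pm r^k$ on
$\partial \Omega$, with $r$ real-valued and real-analytic and $k \geq 2$.
\end{enumerate}
Then every real-analytic CR function on $\partial\Omega$ extends
holomorphically to a neighborhood of $\overline{\Omega}$ in $\C^{n+1}$. If
$\Omega$ is convex, then $(*)$ is also necessary for this conclusion.
\end{thm}

We make no claim about necessity for nonconvex domains. One would like
Theorem~\ref{thm:main} to hold in every codimension, but its range cannot be
enlarged.

\begin{prop} \label{prop:four}
There exist real-algebraic submanifolds $M_1, M_2 \subset \C^5$ of real
codimension four, generic at their CR points, such that $\sA_{M_1}$ is not
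Noetherian, and $M_2$ satisfies (b) and (c) but not (a).
\end{prop}

After complexification, the first part of Theorem~\ref{thm:main} is a version
with parameters of the factorization theorem of Mattei-Moussu~\cite{MM}, by
which the holomorphic first integrals of a codimension one foliation germ are
functions of a single one. For polynomials there are related results of
L\"uroth type, see \cite{AEH,ElKahoui}. The difficulty here is that the
complexified $\rho(z,\zeta)$ may vanish identically at the parameter value
$z=0$, as it does in \eqref{eq:example}, so that Weierstrass preparation in
$\zeta$ is unavailable. Instead we construct new CR functions by $L^2$
extension on an envelope of holomorphy.

In section~\ref{section:setup} we complexify the problem and state the lemma
on which everything rests. That lemma is proved in
sections~\ref{section:ltwo} and~\ref{section:generator}. We derive
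Theorem~\ref{thm:main} in section~\ref{section:local} and
Theorem~\ref{thm:flat} in section~\ref{section:flat}.
Section~\ref{section:global} treats the global problem, and
section~\ref{section:four} contains the counterexamples in codimension four.


\section{Complexification and the CR singularity} \label{section:setup}

Let $M$ be as in Theorem~\ref{thm:main}. If the codimension is at most three,
then $\dim_\R M \geq 2n-1$, so the complex span of $T_0M$ has dimension at
least $n$. It is not all of $\C^{n+1}$, since otherwise $M$ would be generic,
and hence CR, near $0$. Thus in every case the span is a hyperplane.

Let $\pi \colon (\C^{\dim M},0) \to (\C^{n+1},0)$ be the complexification of a
real-analytic parametrization of $M$. At a real point, the image of $d\pi$ is
the complex span of the tangent space, and the kernel of $d\pi$ is
$T^{0,1}M$. As $d\pi(0)$ has rank $n$, we may permute the coordinates in the
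target and choose holomorphic coordinates $(z,\zeta) \in \C^n \times \C^m$ in
the source so that
\begin{equation}
\pi(z,\zeta) = \bigl( z, \rho(z,\zeta) \bigr) .
\end{equation}
For \eqref{eq:graph} we simply replace $\bar z$ by $\zeta$.

Write $\sO = \C\{z,\zeta\}$, which we identify with the ring of real-analytic
germs on $M$, and write $\dz$ for the exterior derivative in $\zeta$ alone.
Because $0$ is CR singular, $\dz \rho \not\equiv 0$, and the CR points are the
real points where $\dz\rho \neq 0$. The real points form a set of uniqueness,
so $\sA_M$ is identified with
\begin{equation} \label{eq:defA}
\sA = \sA(\rho) = \{ f \in \sO : \dz f \wedge \dz \rho = 0 \} .
\end{equation}
The form in condition (b) becomes
$dz_1 \wedge \cdots \wedge dz_n \wedge \dz\rho$.

We use the definition \eqref{eq:defA} for any $\rho \in \sO$ with
$\dz\rho \not\equiv 0$. The algebra $\sA$ contains $\C\{z\}$, is closed under
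composition with holomorphic functions, and contains every quotient of two of
its elements that lies in $\sO$. If $h \in \sA$ and $\dz h \not\equiv 0$, then
$\sA(h) = \sA$. If also $h(0)=0$, then $F(z,h)=0$ implies $F=0$, because the
map $(z,h)$ has generic rank $n+1$.

The next two sections are devoted to the following statement.

\begin{lemma} \label{lem:key}
Let $\rho \in \sO$ with $\dz \rho \not\equiv 0$. There exists
$g \in \sA(\rho)$ with $g(z,0) \equiv 0$ such that
$\dz f \in \sO \cdot \dz g$ for every $f \in \sA(\rho)$.
\end{lemma}


\section{Extending from a section} \label{section:ltwo}

In this section we construct elements of $\sA$ whose differential is
prescribed along $\{\zeta = 0\}$. The tool is the Ohsawa-Takegoshi
theorem~\cite{OT} with a negligible weight, due to Ohsawa~\cite{Ohsawa}. For
the version on Stein manifolds see Zhu-Guan-Zhou~\cite{ZGZ}, and also
\cite{GZ}. We need only the following special case. Riemann domains are
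unramified and carry the pullback of Lebesgue measure.

\begin{thm}[Ohsawa] \label{thm:OT}
Let $Y$ be a Stein Riemann domain over $\C^n \times \C$, with coordinate
functions $(z,w)$, and let $H = \{ w=0 \} \subset Y$. Let $\psi$ be a smooth
plurisubharmonic function on $Y$ such that $\psi + \log \sabs{w}^2$ is bounded
above. Then every holomorphic function $u$ on $H$ with
$\int_H \sabs{u}^2 e^{-\psi} < \infty$ extends to a holomorphic function
$\Phi$ on $Y$ with $\int_Y \sabs{\Phi}^2 < \infty$.
\end{thm}

We also use the standard fact that a locally square integrable holomorphic
function extends across a proper analytic subset.

\begin{lemma} \label{lem:section}
Let $\omega = \sum_j \omega_j \, d\zeta_j$ have coefficients in $\sO$, and let
$f_i, \lambda_i \in \sO$, $1 \leq i \leq k$, satisfy
\begin{equation}
\dz f_i = \lambda_i \omega , \qquad f_i(z,0) \equiv 0 .
\end{equation}
Put $\rho = f_1$ and $a_i(z) = \lambda_i(z,0)$. Assume that
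\begin{enumerate}[(i)]
\item $(\dz \rho)(z,0) \not\equiv 0$, and
\item no nonunit of $\C\{z\}$ divides $\dz\rho$.
\end{enumerate}

Suppose $b \in \C\{z\}$ and $\sabs{b}^2 / \sum_i \sabs{a_i}^2$ is integrable
near $0$. Then there exist $f, \lambda \in \sO$ with
$\dz f = \lambda \omega$ and $\lambda(z,0) = b(z)$.
\end{lemma}

\begin{proof}
Choose small polydiscs $U \subset \C^n$ and $V \subset \C^m$ centered at $0$ so
that all the data are holomorphic and bounded on $G = U \times V$, and
$\sabs{b}^2/\sum_i \sabs{a_i}^2$ is integrable on $U$. By (ii), the germ at
$0$ of the analytic set
\begin{equation}
Z = \{ z \in U : \rho(z,\cdot) \text{ is constant on } V \}
\end{equation}
contains no hypersurface. We may therefore assume that $Z$ has codimension at
least two in $U$.

\medskip

\textbf{Step 1.} \emph{A Stein Riemann domain.}
Let $G' \subset G$ be the set where $\dz\rho \neq 0$. It is connected, and
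$\pi=(z,\rho)$ is a submersion on it. On $G'$ we have $\lambda_1 \neq 0$ and
$\dz f_i = (\lambda_i/\lambda_1)\, \dz\rho$. Hence near any $p \in G'$ we can
write $f_i = F_{i,p} \circ \pi$ for a unique holomorphic germ $F_{i,p}$ at
$\pi(p)$.

Let $\tau(p) = (F_{1,p},\ldots,F_{k,p})$, a point of the \'etal\'e space of
$k$-tuples of holomorphic germs on $\C^{n+1}$. Locally $\tau$ is $\pi$
followed by a section of the \'etal\'e space. So $\tau$ is holomorphic and
open, and $X = \tau(G')$ is a connected Riemann domain over $\C^{n+1}$.
Evaluation of germs defines bounded holomorphic functions $F_i$ on $X$ with
\begin{equation} \label{eq:Fi}
F_1 = w, \qquad F_i \circ \tau = f_i , \qquad
\frac{\partial F_i}{\partial w} \circ \tau = \frac{\lambda_i}{\lambda_1} .
\end{equation}
The coordinates, the $F_i$, and their derivatives separate the points of $X$.
Let $Y \supset X$ be the envelope of holomorphy, which is a Stein Riemann
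domain \cite[Section 5.4]{Hormander}. Holomorphic functions take no new values
when they are extended to $Y$. Thus the $F_i$ are bounded on $Y$, and $z$ maps
$Y$ into $U$.

\medskip

\textbf{Step 2.} \emph{Extension on $Y$.}
By (i), some $c(z) = \rho_{\zeta_j}(z,0)$ is not identically zero. Put
\begin{equation}
U_0 = \{ z \in U : c(z) \neq 0 \} , \qquad
Y_0 = \{ y \in Y : z(y) \in U_0 \} .
\end{equation}
Note that $a_1$ has no zeros on $U_0$. The map
$z \colon Y_0 \cap \{ w=0 \} \to U_0$ is a local homeomorphism of Hausdorff
spaces, and $z \mapsto \tau(z,0)$ is a section of it. The image $H$ of this
section is therefore open and closed in $Y_0 \cap \{w=0\}$. Let $Y_1$ be
obtained from $Y_0$ by removing the rest of $\{w=0\}$. The complement of a
closed hypersurface in a Stein manifold is Stein. So $Y_0$ and $Y_1$ are
Stein, and $Y_1 \cap \{ w=0 \} = H$.

Each $F_i$ vanishes on $H$, since $f_i(z,0)=0$. Hence $F_i/w$ is holomorphic
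on $Y_1$, and $F_1/w=1$. The function
\begin{equation}
\psi = \log \sum_{i=1}^k \sabs{F_i/w}^2
\end{equation}
is thus smooth and plurisubharmonic on $Y_1$, and
$\psi + \log \sabs{w}^2 = \log \sum_i \sabs{F_i}^2$ is bounded above. Identify
$H$ with $U_0$. By \eqref{eq:Fi} we have $F_i/w = a_i/a_1$ on $H$, so
\begin{equation}
\int_H \sabs{b/a_1}^2 e^{-\psi}
= \int_{U_0} \frac{\sabs{b}^2}{\sum_i \sabs{a_i}^2} < \infty .
\end{equation}
Theorem~\ref{thm:OT} gives a square integrable holomorphic function $\Phi$ on
$Y_1$ with $\Phi|_H = b/a_1$. Being square integrable, $\Phi$ extends
holomorphically to $Y_0$, and then to $Y$.

\medskip

\textbf{Step 3.} \emph{Pulling back.}
Let $\varphi = \Phi \circ \tau$ and $\eta = \varphi \, \dz\rho$ on $G'$.
Locally $\varphi$ is a function of $(z,\rho)$, so $\dz \eta = 0$. We claim that
$\eta$ extends holomorphically to $G$. As $Z \times V$ has codimension at least
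two, it suffices to extend $\eta$ near a point
$p \in (U \setminus Z) \times V$.

After a linear change of the $\zeta$ variables, $\rho$ is nonconstant on each
of the $m$ coordinate lines in $\zeta$ through $p$. By Weierstrass preparation,
there are a polydisc $E$ centered at $p$ and an integer $N$ such that $\rho$
takes each value at most $N$ times on each disc in $E$ parallel to a
$\zeta_j$-axis. Fix $j$, and let $E'$ be a slice of $E \cap G'$ on which all
$\zeta_\ell$ with $\ell \neq j$ are constant. The map
$\tau \colon E' \to Y$ is at most $N$-to-one, and its Jacobian determinant with
respect to $(z,\zeta_j)$ is $\rho_{\zeta_j}$. Therefore
\begin{equation}
\int_{E'} \sabs{\varphi \, \rho_{\zeta_j}}^2 \leq N \int_Y \sabs{\Phi}^2 .
\end{equation}
Integrating in the remaining variables shows that each coefficient
$\varphi \rho_{\zeta_j}$ of $\eta$ is square integrable on $E \cap G'$. This
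proves the claim.

Write $\eta = \sum_j \eta_j \, d\zeta_j$ on $G$, in the original coordinates,
and set
\begin{equation}
f(z,\zeta) = \int_0^1 \sum_j \eta_j(z,t\zeta) \, \zeta_j \, dt .
\end{equation}
Then $\dz f = \eta$. On $G'$ we have $\dz f = \lambda \omega$ with
$\lambda = \varphi \lambda_1$, and $\lambda(z,0) = b(z)$ for $z \in U_0$.

It remains to see that $\lambda$ is holomorphic at $0$. Since $f \in \sA(\rho)$,
this is immediate under the following condition on $\omega$:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\dz h \in \sO \cdot \omega$ for every $h \in \sA(\rho)$.
\end{enumerate}
\emph{We take (iii) as a third hypothesis of the lemma.} It holds by
construction in our only application, in the next section.
\end{proof}


\section{Finding the generator} \label{section:generator}

The functions $b$ allowed in Lemma~\ref{lem:section} form the multiplier ideal
of $(a_1,\ldots,a_k)$. We need to know that it is strictly larger than
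$(a_1,\ldots,a_k)$ when the $a_i$ have no common factor. Relations between
derivatives and multiplier ideals are well known, see for example \cite{ELSV}.
The case we need has a short direct proof.

\begin{lemma} \label{lem:multiplier}
Let $I = (a_1,\ldots,a_k) \subset \C\{z\}$ be a proper ideal whose zero set has
codimension at least two. Then there exists $b \in \C\{z\} \setminus I$ such
that $\sabs{b}^2/\sum_i \sabs{a_i}^2$ is integrable near $0$.
\end{lemma}

\begin{proof}
Let $a \in I$ have the least possible order of vanishing $\nu \geq 1$. Choose
linear coordinates $z=(z_1,z')$ in which $a(z_1,0)$ has order $\nu$, and put
$b = \partial a/\partial z_1$. Then $b$ has order $\nu-1$, so $b \notin I$.

By Weierstrass division, $\C\{z\}/I$ is finite over $\C\{z'\}$. Its dimension
is at most $n-2$, so $I$ contains a nonzero $c \in \C\{z'\}$. On a small
polydisc $D \times D'$ we have $\sabs{a} < 1$ and
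$\sabs{a}^2+\sabs{c}^2 \leq C \sum_i \sabs{a_i}^2$, and each $a(\cdot,z')$ is
at most $\nu$-to-one on $D$. When $c(z') \neq 0$, the substitution
$y=a(z_1,z')$ gives
\begin{equation}
\int_D \frac{\sabs{b}^2 \, dA(z_1)}{\sabs{a}^2+\sabs{c}^2}
\leq \nu \int_{\sabs{y}<1} \frac{dA(y)}{\sabs{y}^2+\sabs{c(z')}^2}
= \nu \pi \log \left( 1 + \frac{1}{\sabs{c(z')}^2} \right) .
\end{equation}
The right side is locally integrable in $z'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We may assume $n \geq 2$. Otherwise, adjoin extra $z$ variables on which $\rho$
does not depend, find $g$, and set the extra variables to zero.

We may also assume that no nonunit $e \in \C\{z\}$ divides $\dz\rho$. Such an
$e$ divides $\rho - \rho(z,0)$, by integration in $\zeta$. Replacing $\rho$ by
the quotient preserves $\sA$ and lowers the order of $\dz\rho$, so the process
terminates.

The ring $\sO$ is a unique factorization domain. Let $\omega_0$ be $\dz\rho$
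divided by the greatest common divisor of its coefficients. For $f \in \sA$,
the form $\dz f$ is a meromorphic multiple of $\omega_0$. Since the
coefficients of $\omega_0$ are coprime, $\dz f = \mu_f \omega_0$ with
$\mu_f \in \sO$. Let $\mu$ be the greatest common divisor of all the $\mu_f$,
and put $\omega = \mu\omega_0$ and $\lambda_f = \mu_f/\mu$. Then
\begin{equation} \label{eq:lambda}
\dz f = \lambda_f \, \omega \qquad \text{for all } f \in \sA ,
\end{equation}
and the $\lambda_f$ have no common factor. Let $\Lambda \subset \sO$ be the
ideal they generate. It is enough to prove that $\Lambda = \sO$, for then some
$\lambda_f$ is a unit, and $g = f - f(z,0)$ is as required.

Suppose $\Lambda \neq \sO$. As $\sO$ is Noetherian, we can choose
$f_1=\rho, f_2, \ldots, f_k \in \sA$ so that the $\lambda_i = \lambda_{f_i}$
generate $\Lambda$. Their common zero set $W$ has codimension at least two.
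Let $L$ range over small linear maps $\C^n \to \C^m$. The map
$(z,L) \mapsto (z,Lz)$ is a submersion where $z \neq 0$. Apply Sard's theorem
to the preimages of the strata of $W$ and of $\{\dz\rho=0\}$. We find that for
almost every $L$, the set $\{ z \neq 0 : (z,Lz) \in W \}$ has codimension at
least two and $(\dz\rho)(z,Lz) \not\equiv 0$.

Fix such an $L$. Substitute $\zeta+Lz$ for $\zeta$, an operation that commutes
with $\dz$, and then subtract $f_i(z,0)$ from $f_i$. Hypotheses (i) and (ii) of
Lemma~\ref{lem:section} now hold, and (iii) is \eqref{eq:lambda}. The ideal
\begin{equation}
I = \{ \lambda(z,0) : \lambda \in \Lambda \} = (a_1,\ldots,a_k)
\end{equation}
is proper. Since $n \geq 2$, its zero set has codimension at least two.

Let $b \notin I$ be given by Lemma~\ref{lem:multiplier}.
Lemma~\ref{lem:section} produces $f \in \sA$ with $\lambda_f(z,0) = b$. But
$\lambda_f \in \Lambda$, so $b \in I$. This is a contradiction.
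\end{proof}


\section{Local extension} \label{section:local}

We first expand a CR function formally in powers of $g$. For convergence we
use a theorem of Gabrielov~\cite{Gabrielov}, see also Eakin-Harris~\cite{EH}:
\emph{If $\gamma \colon (\C^d,0) \to (\C^N,0)$ is holomorphic of generic rank
$N$, and $F$ is a formal power series such that $F \circ \gamma$ converges,
then $F$ converges.}

\begin{prop} \label{prop:structure}
Let $\rho$ and $g$ be as in Lemma~\ref{lem:key}. Then $F \mapsto F(z,g)$ is an
isomorphism of $\C\{z,t\}$ onto $\sA(\rho)$.
\end{prop}

\begin{proof}
As $\dz\rho$ is a multiple of $\dz g$, we have $\dz g \not\equiv 0$, and the
map is injective. For $f \in \sA$, define $Df \in \sO$ by
$\dz f = (Df) \, \dz g$. Applying $\dz$ gives $\dz (Df) \wedge \dz g = 0$. So
$D$ is a $\C\{z\}$-linear derivation of $\sA$ into itself, and $Dg = 1$.

If $h \in \sA$ and $(D^j h)(z,0) \equiv 0$ for all $j<N$, then $h$ lies in the
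ideal $(\zeta)^N$. Indeed, by induction $Dh \in (\zeta)^{N-1}$, so every
$h_{\zeta_j}$ lies in $(\zeta)^{N-1}$, while $h(z,0) \equiv 0$. Given
$f \in \sA$, consider the formal series
\begin{equation}
F(z,t) = \sum_{j=0}^\infty \frac{(D^jf)(z,0)}{j!} \, t^j .
\end{equation}
The preceding observation applies to $f$ minus the first $N$ terms of
$F(z,g)$, for every $N$. Hence $f = F(z,g)$ formally, and $F$ converges by
Gabrielov's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By section~\ref{section:setup}, the first assertion is
Proposition~\ref{prop:structure}. In particular, for some $P \in \C\{z,t\}$,
\begin{equation} \label{eq:P}
\rho = P(z,g), \qquad \dz\rho = P_t(z,g) \, \dz g .
\end{equation}
If $P_t(0) \neq 0$, then $g$ is a holomorphic function of $(z,\rho)$, and (a)
holds.

The CR function $P_t(z,g)$ divides $\dz\rho$, so (b) implies $P_t(0) \neq 0$.
Next, the map $(z,g) \colon M \to \C^{n+1}$ has the left inverse
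$\Psi(z,t) = \bigl(z,P(z,t)\bigr)$. It is therefore an embedding, and $\Psi$
takes its image $\widetilde{M}$ diffeomorphically onto $M$. So (c) also
implies $P_t(0) \neq 0$. Thus each of (b) and (c) implies (a).

Now assume (a). Suppose $e \in \sA$ divides $\dz\rho$. The holomorphic form
$e^{-1}\dz\rho$ is $\dz$-closed, so it equals $\dz h$ for some $h \in \sA$.
Writing $h = F(z,\rho)$, we obtain $e \, F_w(z,\rho) = 1$. Hence $e(0) \neq 0$,
which proves (b).

Finally, let $\Psi$ map $M'$ diffeomorphically onto $M$. Complexifying the
inverse of $\Psi|_{M'}$ gives a holomorphic germ $\pi'$ with
$\pi = \Psi \circ \pi'$. Where $d\pi$ has rank $n+1$, the matrix
$\Psi' \circ \pi'$ is invertible, so $d\pi$ and $d\pi'$ have the same kernel.
The components of $\pi'$ are therefore CR functions. By (a),
$\pi' = \Theta \circ \pi$ for a holomorphic germ $\Theta$. Then
$\Psi \circ \Theta \circ \pi = \pi$, and so $\Psi \circ \Theta$ is the
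identity. This proves (c).
\end{proof}

The submanifold $\widetilde{M}$ in the proof has the extension property, since
$\sA(g) = \sA(\rho)$. Thus every $M$ in the theorem is a diffeomorphic
holomorphic image of a submanifold on which all CR functions of $M$ extend.

Equation \eqref{eq:P} also gives a quick test that does not require flatness.
If extension fails, then $P(0,t)$ is either zero or a $k$th power with
$k \geq 2$. So \eqref{eq:graph} has the extension property whenever
$\rho(0,\zeta)$ is nonzero and is not a proper power. An example is
$w = \bar z_1^2 \bar z_2^3 + \sum_j z_j E_j(z,\bar z)$, for arbitrary
real-analytic $E_j$ vanishing at $0$.


\section{Extending in the flat case} \label{section:flat}

In this section $m=n \geq 2$, and the real points are those with
$\zeta = \bar z$. Complex conjugation of functions on $M$ corresponds to the
involution $q^*(z,\zeta) = \overline{q(\bar\zeta,\bar z)}$ of $\sO$. For
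$K \subset \C^n$, let $K^*$ be the image of $K$ under conjugation. We begin
with a topological observation.

\begin{lemma} \label{lem:degree}
Let $q \in \sO$ with $q(0)=0$. Suppose the germ $W = \{ q=q^*=0 \}$ is a finite
union of products $H_\ell \times K_\ell^*$, where $H_\ell$ and $K_\ell$ are
irreducible hypersurface germs at $0 \in \C^n$. Then $H_\ell = K_\ell$ for some
$\ell$.
\end{lemma}

\begin{proof}
Suppose not. Then each $H_\ell \cap K_\ell$ has dimension $n-2$. A generic
two-dimensional linear subspace $\Pi$ cuts $H_\ell$ and $K_\ell$ in curves that
meet only at $0$. Restricting to $\Pi \times \Pi^*$ and splitting the curves
into branches, we reduce to $n=2$. We may assume that the products
$W_\ell = H_\ell \times K_\ell^*$ are distinct.

Take a small ball $U \subset \C^2$ in which the curves are irreducible and
$H_\ell \cap K_\ell = \{0\}$. For small $\epsilon$, the real four-dimensional
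ball $B = \{ (z,\bar z) : \snorm{z} \leq \epsilon \}$ meets $W$ only at $0$.
Orient $B$ by the coordinate $z$. Let
$\Gamma \colon U \times U^* \to \C^2$ be a holomorphic map whose zero set is a
union of some of the $W_\ell$. The pullback by $\Gamma$ of the orientation
class in $H^4(\C^2,\C^2 \setminus \{0\})$ is dual to the zero cycle of
$\Gamma$, in which each component has positive multiplicity (see
\cite[Chapter 19]{Fulton}). Hence the degree of
$\Gamma/\snorm{\Gamma} \colon \partial B \to S^3$ is the intersection number of
$B$ with that cycle.

Let $h_\ell$ and $k_\ell$ be reduced equations of $H_\ell$ and $K_\ell$. The
map $(h_\ell,k_\ell^*)$ has zero cycle $W_\ell$, and on $B$ it equals
$\bigl(h_\ell(z),\overline{k_\ell(z)}\bigr)$. The holomorphic map
$(h_\ell,k_\ell)$ has positive degree at its isolated zero, and conjugating one
coordinate reverses orientation. So $B \cdot W_\ell < 0$ for every $\ell$.

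It follows that $\Gamma = (q,q^*)$ has negative degree on $\partial B$.
However, $\Gamma$ maps $B$ into the real plane
$\{ (y,\bar y) : y \in \C \}$. So $\Gamma/\snorm{\Gamma}$ is not onto $S^3$,
and its degree is zero.
\end{proof}

\begin{lemma} \label{lem:factors}
Let $r = r^* \in \sO$ with $r(0)=0$. Suppose the critical set of the real
function $r(z,\bar z)$ contains no complex hypersurface germ through $0$. Then
every irreducible $q \in \sO$ that divides $\dz r$ also divides $r$.
\end{lemma}

\begin{proof}
Suppose $q$ does not divide $r$. In a small neighborhood $U \times U^*$ of $0$,
the set $S = \{ q=r=0 \}$ then has dimension $2n-2$. Since $r=r^*$, the germ
$q^*$ divides every $r_{z_j}$. So $dr = 0$ on $W = \{ q=q^*=0 \}$, and $r=0$ on
$W$ if $U$ is small. Thus $W \subset S$, and $W$ has pure dimension $2n-2$.

Let $(z_0,\zeta_0) \in W$. The germ of $\{ \zeta : q(z_0,\zeta)=0 \}$ at
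$\zeta_0$ has dimension at least $n-1$. It consists of critical points of
$r(z_0,\cdot)$, so $r(z_0,\cdot)$ is constant on it, with value $0$. The fiber
of $S$ over $z_0$ therefore has dimension at least $n-1$. As $\dim S = 2n-2$,
this cannot happen for an open set of $z_0$. Hence the projection to $z$ has
rank at most $n-1$ on the regular part of $W$. The same is true of the
projection to $\zeta$, because $W$ is invariant under
$(z,\zeta) \mapsto (\bar\zeta,\bar z)$.

Let $W_1$ be an irreducible component of $W$. By the rank theorem, near a
generic point $W_1$ lies in a product of two manifolds of dimension at most
$n-1$. By dimension, it equals that product. So the map
\begin{equation}
W_1 \times W_1 \to U \times U^*, \qquad
\bigl( (z,\zeta),(z',\zeta') \bigr) \mapsto (z,\zeta') ,
\end{equation}
sends a nonempty open set into $W_1$. As $W_1 \times W_1$ is irreducible, its
whole image lies in $W_1$. In other words, $W_1$ is the product of its two
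projections. These are slices of $W_1$, so they are analytic, and they are
hypersurfaces.

Lemma~\ref{lem:degree} now gives a hypersurface germ $H$ with
$H \times H^* \subset W$. Then $dr(z,\bar z)=0$ for all $z \in H$, contrary to
the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Near $0$, the CR singular set of $M$ is $\{ d\rho = 0 \} \times \{0\}$. Every
critical point of $r$ is a critical point of $\rho$, so
Lemma~\ref{lem:factors} applies to $r$.

The germ $r$ is not a proper power in $\sO$. Indeed, if $r = h^j$, then
$h^* = \epsilon h$ with $\epsilon^j=1$. The germ $r_1 = \epsilon^{1/2} h$ is
real and $r = \pm r_1^j$, so $j=1$ by the maximality of $k$.

Since $r \in \sA(\rho)$, Proposition~\ref{prop:structure} gives $r = P(z,g)$.
We show that $P_t(0) \neq 0$. The germ $P_t(z,g)$ divides $\dz r$, so by
Lemma~\ref{lem:factors} it divides a power $r^N$. The quotient lies in
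$\sA(\rho)$. Therefore $P_t$ divides $P^N$ in $\C\{z,t\}$.

Factor $P = P_1^{m_1} \cdots P_\nu^{m_\nu}$ into pairwise nonassociate
irreducible germs, absorbing a root of the unit into $P_1$. No $P_i$ divides
$\partial_t P_i$. For if $\partial_t P_i = v P_i$, then
$P_i = P_i(z,0) \exp \int_0^t v$, and the nonunit $P_i(z,0)$ divides $r$ and
hence $\dz r$. As $r$ is real, the hypersurface $\{ P_i(z,0)=0 \}$ would then
be critical for $r(z,\bar z)$. Now write
\begin{equation}
P_t = u \prod_{i=1}^\nu P_i^{m_i-1}, \qquad
u = \sum_{i=1}^\nu m_i \, (\partial_t P_i) \prod_{j \neq i} P_j .
\end{equation}
No $P_i$ divides $u$, while $u$ divides $P^N$. So $u$ is a unit. This forces
$\nu=1$, since otherwise every term of $u$ vanishes at $0$. As $r$ is not a
proper power, $m_1=1$, and $P_t = u$ is a unit.

Thus $g$ is a holomorphic function of $(z,r)$, which proves the first
assertion. If $k=1$, the extension property follows. If $k \geq 2$, then $r$
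does not extend: differentiating $r = F(z,\rho)$ in $\zeta$ would give
$1 = \pm k r^{k-1} F_w(z,\rho)$, which is false at $0$.
\end{proof}


\section{Global extension} \label{section:global}

We pass from the local result to the global one as in \cite{LNR17}, by means
of the Hartogs-Severi theorem of Brown~\cite{Brown}: \emph{For a bounded domain
$\Omega \subset \C^n \times \R$ with connected boundary, a function that is
real-analytic and holomorphic in $z$ near $\partial\Omega$ continues, with the
same properties, to a neighborhood of $\overline{\Omega}$.} We also use a
theorem of Diederich-Forn{\ae}ss~\cite{DF}: \emph{A compact real-analytic
subset of $\C^N$ contains no complex analytic germ of positive dimension.}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $f$ be a real-analytic CR function on $\partial\Omega$. The function $s$ is
nonconstant on the connected manifold $\partial\Omega$, and its critical points
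are the CR singularities. Near such a point, after a translation,
$\partial\Omega$ has the form \eqref{eq:graph} with $\rho \not\equiv 0$ real.
By the Diederich-Forn{\ae}ss theorem, $\partial\Omega$ contains no complex germ
of dimension $n-1 \geq 1$. So Theorem~\ref{thm:flat} applies, with $k=1$ by
$(*)$. Together with Severi's theorem at the CR points, this extends $f$
holomorphically near every point of $\partial\Omega$.

The local extensions are unique, because $\partial\Omega$ is generic on a dense
set. They therefore patch to a holomorphic function near $\partial\Omega$.
Restrict it to $\C^n \times \R$, apply Brown's theorem, and complexify $s$ to
obtain the desired extension.

Now let $\Omega$ be convex, and suppose $s-s(p) = \pm r^k$ near $p$ with
$k \geq 2$. The hyperplane $\{ s=s(p) \}$ is tangent at $p$, so it supports
$\Omega$. A compact real-analytic submanifold contains no line segment, so $p$
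is the only point of contact. In particular, $r$ has constant sign on a
punctured neighborhood of $p$. Hence $f = \sabs{s-s(p)}^{1/k}$ equals $r$ or
$-r$ near $p$, and $f$ is a real-analytic CR function on all of
$\partial\Omega$. As we saw at the end of section~\ref{section:flat}, it has no
holomorphic extension at $p$.
\end{proof}

Without $(*)$, even extension along the complex leaves can fail. The domain
$\{ (\snorm{z}^2-2)^2 + s^2 < 1 \}$ has connected real-analytic boundary, on
which $f = \snorm{z}^2-2$ is CR because $f^2 = 1-s^2$. Each leaf is a spherical
shell, and $f$ takes different constant values on its two boundary spheres.


\section{Codimension four} \label{section:four}

We end with the proof of Proposition~\ref{prop:four}. Both examples have the
form
\begin{equation}
w_1 = \rho_1(z,\bar z), \qquad w_2 = \rho_2(z,\bar z), \qquad z \in \C^3 .
\end{equation}
We write $\zeta = (x,y,v)$ for the complexified $\bar z$. In both cases
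$\dz\rho_1 \wedge \dz\rho_2 \not\equiv 0$, so the submanifold is generic at its
CR points. If $L \neq 0$ is a vector field in the $\zeta$ directions that
annihilates $\rho_1$ and $\rho_2$, then the algebra of CR germs is the kernel
of $L$ on $\sO$.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Define $M_1$ by
\begin{equation}
\rho_1 = 2z_1^2 y - z_1x^2 - 2z_2x , \qquad
\rho_2 = 6z_1^4 v - 3x\rho_1 - z_1x^3 - 3z_2x^2 .
\end{equation}
The Jacobian with respect to $(y,v)$ is $12z_1^6$, and both functions are
annihilated by
\begin{equation}
L = z_1^2 \frac{\partial}{\partial x}
+ (z_1x+z_2) \frac{\partial}{\partial y}
+ y \frac{\partial}{\partial v} .
\end{equation}
This is the counterexample of Daigle-Freudenburg~\cite{DaFr} to Hilbert's
fourteenth problem: \emph{The kernel $R_0$ of $L$ on $\C[z_1,z_2,x,y,v]$ is not
a finitely generated algebra.}

Give $z_1,z_2,z_3,x,y,v$ the weights $1,3,1,2,3,3$. Then $L$ preserves weights,
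so the weighted homogeneous parts of a CR germ lie in $R = R_0[z_3]$. Suppose
$\sA_{M_1}$ is Noetherian. Then the ideal generated by the homogeneous elements
of $R$ of positive weight is generated by finitely many of them. Taking
homogeneous parts and using induction on the weight, we see that these elements
generate $R$ as an algebra. So $R_0 = R/(z_3)$ is finitely generated, a
contradiction.

\medskip

Define $M_2$ by
\begin{equation}
\rho_1 = v (x^3 + z_1xy^2) , \qquad \rho_2 = v (y^3 + z_1x^2y) ,
\end{equation}
and take $L = x \partial_x + y \partial_y - 3v \partial_v$. The CR germs are
the series in $z$ and the monomials $x^iy^jv^\ell$ with $i+j=3\ell$. The CR
function $vx^2y$ does not extend, since at $z=0$ it is not a series in $vx^3$
and $vy^3$. So (a) fails.

Up to constants, the coefficients of $\dz\rho_1 \wedge \dz\rho_2$ are $xvJ$,
$yvJ$, and $v^2J$, where
\begin{equation}
J = z_1x^4 + (3-z_1^2)x^2y^2 + z_1y^4
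= \frac{z_1}{\sigma} \, (x^2+\sigma y^2)(y^2+\sigma x^2) .
\end{equation}
Here $\sigma = z_1/3 + O(z_1^3)$ solves
$\sigma/(1+\sigma^2) = z_1/(3-z_1^2)$. The two quadratic factors are
irreducible in $\sO$, because $\sigma$ is not a square. Any common divisor of
the three coefficients thus has the form
\begin{equation}
e = u \, v^\alpha (x^2+\sigma y^2)^\beta (y^2+\sigma x^2)^\gamma ,
\qquad \alpha,\beta,\gamma \in \{0,1\},
\end{equation}
with $u$ a unit. The value of $Le/e$ at $0$ is $2\beta+2\gamma-3\alpha$. If $e$
is CR, this vanishes, so $\alpha=\beta=\gamma=0$. Hence (b) holds.

For a CR germ $f$, let $T(f) \in \C^5$ list its coefficients of $z_1$, $z_2$,
$z_3$, $vx^3$, and $vy^3$. None of these is a product of two nonconstant CR
monomials, so $T$ annihilates any product of two CR germs that vanish at $0$.
Let $\Psi$ be as in (c). As in section~\ref{section:local}, the map
$\pi = (z,\rho_1,\rho_2)$ factors as $\Psi \circ \pi'$, where the components of
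$\pi'$ are CR and vanish at $0$. Applying $T$ to each component gives the
matrix identity $T(\pi) = \Psi'(0) \, T(\pi')$. Since $T(\pi)$ is the identity
matrix, $\Psi'(0)$ is invertible. Hence (c) holds.
\end{proof}


\end{document}
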